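# A short proof of the Faraco–Gupta theorem on the monodromy of Schwarzian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faraco and Gupta determined the monodromy representations of complex projective structures with regular singularities on a punctured surface. We give a short, self-contained proof of their full theorem. Necessity is one residue count. For sufficiency we glue round discs and sectors along a triangulation, and write down a holomorphic coordinate at each puncture. No hyperbolic geometry, grafting theorem or Fock–Goncharov coordinates are used.

## 1. Introduction

Let $\bar S$ be a closed oriented surface of genus $g$. Let $S$ be the complement of $k\ge1$ points, the punctures, and assume $2-2g-k<0$. The group $\Pi=\pi_1(S)$ acts on the universal cover $\tilde S$. Fix a representation $\rho:\Pi\to\mathrm{PSL}_2(\mathbb C)$.

Call $\rho$ *realizable* if there are a complex structure on $\bar S$ and a locally injective, holomorphic, $\rho$-equivariant map $f:\tilde S\to\mathbb{CP}^1$ whose Schwarzian derivative
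$$\Big(\frac{f''}{f'}\Big)'-\frac12\Big(\frac{f''}{f'}\Big)^2,$$
computed in a local coordinate $t$ centred at any puncture, has a pole of order at most two. This says that $\rho$ is the monodromy of a structure in the space $\mathcal P_g(k)$ of [FG]. (There the Schwarzian is measured against the uniformizing structure. That structure is given by $\log t$ in a suitable coordinate, with Schwarzian $1/(2t^2)$, so the condition is the same.)

Let $\tilde P$ be the set of lifts of the punctures, that is, the ideal vertices of any ideal triangulation of $S$ lifted to $\tilde S$. The stabilizer of a point of $\tilde P$ is infinite cyclic, and its generators are called *peripheral*. A puncture is an *apparent singularity* if $\rho$ is trivial on its peripheral elements. The representation is *degenerate* if either

- **(a)** $\rho(\Pi)$ fixes a point of $\mathbb{CP}^1$, and $\rho(\gamma)$ is parabolic or trivial for every peripheral $\gamma$; or
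- **(b)** $\rho(\Pi)$ preserves a pair of points, and $\rho(\gamma)$ fixes both for every peripheral $\gamma$.

A *framing*, in the sense of Fock and Goncharov [FoG], is a $\rho$-equivariant map $\beta:\tilde P\to\mathbb{CP}^1$. To give one, take one lift of each puncture, with peripheral element $\gamma$, and send it to any fixed point of $\rho(\gamma)$. The choices at different punctures are independent. The set of values of a framing is $\rho(\Pi)$-invariant.

**Theorem.** *The following are equivalent.*

1. *$\rho$ is realizable.*
2. *$\rho$ has a framing that takes at least three values.*
3. *Either $\rho$ is non-degenerate, or it is degenerate, has an apparent singularity, and is neither of the following exceptions:*
   - *the trivial representation, when $g>0$ and $k\in\{1,2\}$;*
   - *a representation with image of order two, when $g>0$ and $k=1$.*

The equivalence (1)⇔(3) is the main theorem of Faraco and Gupta [FG, Theorem A]. It answers the existence part of a problem of Gallo, Kapovich and Marden [GKM, Problem 12.2.1].

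### Previous proofs

Gupta [Gu] settled the case without apparent singularities. He used pleated planes in $\mathbb H^3$, grafting, and two theorems of Allegretti and Bridgeland. One gives necessity in that case [AB, Theorem 6.1]. The other gives a signed triangulation on which the Fock–Goncharov coordinates are defined [AB, Theorem 9.1]. Faraco and Gupta realized the remaining representations by a long series of constructions for translation, affine, coaxial and dihedral monodromy. When $k=1$ these constructions can be replaced by a theorem of Le Fils [LF].

The simplest previous proof that I know is due to Ghosh and Gupta [GG, Theorem 1.2 and §4]. They observed that the freedom to frame an apparent singularity makes those constructions unnecessary. For sufficiency they still invoke [AB, Theorem 9.1] and the pleated-plane construction. For necessity they use their grafting theorem, which parametrizes signed meromorphic projective structures by hyperbolic surfaces and measured laminations. Alternatively, as in [FG], necessity follows from [AB, Theorem 6.1] together with separate Riemann–Hurwitz arguments for the exceptions.

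### What is new

The contribution is a simpler proof. We keep the use of framings, adapted triangulations and inserted sectors from [AB, Gu, FG, GG], and the elementary §2 is essentially in [Gu, GG]. Each of the three substantial inputs is replaced by a short direct argument.

- **Necessity (§3).** One residue count proves it in all cases, including both exceptions. It replaces the grafting theorem, and also the alternative route through [AB, Theorem 6.1]. Its model is the classical proof that a closed surface of genus at least two has no affine structure.
- **The triangulation (§4.1).** We ask for three values instead of non-degeneracy of the framing, so signed triangulations are not needed. The idea of removing bad edges by flips comes from [AB, §9]. Here it reduces to one minimality argument in a pentagon.
- **The structure and its punctures (§§4.2–4.3).** We map each triangle onto a whole round disc, so every corner has positive angle. One formula then gives a holomorphic coordinate at each puncture, and the exact form of $f$ in it. There is no pleated plane, and no division into cusps and geodesic boundaries, or into zero and positive bending.

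Besides basic complex analysis and surface topology, we use two textbook facts. A *unit* means a function holomorphic and nonzero at $t=0$.

- A compact Riemann surface of genus $g$ has a nonzero meromorphic 1-form, and its divisor has degree $2g-2$.
- (Frobenius; see [In, Chapter XVI].) Suppose $q=q_2t^{-2}+\cdots$ has a pole of order at most two. Then $y''+\frac12qy=0$ has a solution $t^s\cdot(\text{unit})$, where $s$ is a root of $s(s-1)+q_2/2=0$ with largest real part. The roots sum to $1$, so $\operatorname{Re}s\ge\frac12$.

## 2. Framings: (2)⇔(3)

Put $G=\rho(\Pi)$. Since $k\le2$ forces $g>0$, the exceptions in (3) are exactly the cases with $k|G|\le2$.

**Suppose (3) fails.** If $k|G|\le 2$, every framing has at most two values, since its values form at most $k$ orbits. Otherwise $\rho$ is degenerate with no apparent singularity. Then the fixed set of each peripheral $\rho(\gamma)$ is the point in (a) or the pair in (b). Again every framing has at most two values.

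**Suppose (2) fails.** We first show that $\rho$ is degenerate. If some framing has exactly two values, each peripheral $\rho(\gamma)$ fixes one of them, hence both, and (b) holds. Otherwise all framings are constant, so every fixed point of a peripheral $\rho(\gamma)$ is fixed by $G$. If one of these elements has two fixed points, (b) holds. If none does, (a) holds.

It remains to rule out that $\rho$ has an apparent singularity $p$ and $k|G|\ge3$. In that case a lift of $p$ can be given any value $x$, and we obtain three values as follows.

- If $|G|\ge3$, choose $x$ with distinct images under three given elements of $G$. This excludes only finitely many $x$.
- If $|G|=2$, then $k\ge2$. Frame the other punctures first. Then choose $x$ outside their finitely many values and not fixed by $G$.
- If $|G|=1$, then $k\ge3$. Give the punctures distinct values.

Each case contradicts the failure of (2). So (3) fails. ∎

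## 3. Necessity: (1)⇒(2)

Let $f$ realize $\rho$. For each puncture choose a coordinate $t$ and a lift $v\in\tilde P$, with peripheral element $\gamma$. Let $q$ be the Schwarzian of $f$, and let $y$ be the Frobenius solution. A primitive of $y^{-2}$ has Schwarzian $-2y''/y=q$, so near $v$ it equals $M\circ f$ for a Möbius map $M$. Thus
$$(M\circ f)'=t^{-\sigma}\cdot(\text{unit}),\qquad \sigma=2s,\quad\operatorname{Re}\sigma\ge1.\tag{3.1}$$
The element $\gamma$ multiplies this derivative by a constant. Hence $M\rho(\gamma)M^{-1}$ is affine, and $\rho(\gamma)$ fixes $M^{-1}(\infty)$. Setting $\beta(v)=M^{-1}(\infty)$ therefore defines a framing.

Suppose $\beta$ has at most two values. Normalize its set of values to be $\{\infty\}$ or $\{0,\infty\}$, and put
$$\omega=df\qquad\text{or}\qquad\omega=df/f,$$
respectively. Since $\rho(\Pi)$ preserves this set, each deck transformation multiplies $\omega$ by a constant. So $\omega$ has a well-defined order $m_x$ at each $x\in S$. Since $f$ is locally injective, $m_x\le0$.

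*At each puncture $p$ we have $\omega=t^{m_p}\cdot(\text{unit})\,dt$ with $\operatorname{Re}m_p\le-1$.*

In the first case $M$ is affine, and this is (3.1). In the second case we may assume $\beta(v)=\infty$, because replacing $f$ by $1/f$ only changes the sign of $\omega$. Then $M$ is affine and $f'=t^{-\sigma}\cdot(\text{unit})$. Also $\rho(\gamma)$ fixes both $0$ and $\infty$, so $f/f'$ is single-valued near $p$. Hence there is a Laurent expansion
$$f=t^{1-\sigma}\sum_{n\in\mathbb Z}h_nt^n.$$
Differentiating shows that $(n+1-\sigma)h_n$ vanishes for $n<0$ and does not vanish for $n=0$. As $\operatorname{Re}\sigma\ge1$, we get $h_n=0$ for $n<0$, together with $h_0\ne0$ and $\sigma\neq1$. So $df/f$ has a simple pole, and $m_p=-1$.

Now let $\eta$ be a nonzero meromorphic 1-form on $\bar S$. The form $d\log(\omega/\eta)$ is single-valued and meromorphic on $\bar S$, with residue $m_x-\operatorname{ord}_x\eta$ at $x$. The residue theorem gives
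$$2g-2=\sum_{x\in\bar S}\operatorname{Re}m_x\le-k,$$
contrary to $2-2g-k<0$. So $\beta$ has at least three values. ∎

## 4. Sufficiency: (2)⇒(1)

Let $\beta$ be a framing with at least three values.

### 4.1. The triangulation

An *ideal triangulation* presents $\bar S$ as finitely many triangles with sides glued in pairs, whose vertices are exactly the punctures. Two sides of the same triangle may be glued together. Ideal triangulations exist because $k\ge1$ and $2-2g-k<0$. The *values* of a lifted triangle are the values of $\beta$ at its vertices.

**Lemma.** *There is an ideal triangulation in which every lifted triangle has three distinct values.*

*Proof.* Call an edge *bad* if the two ends of one, hence every, lift have the same value. Choose a triangulation with the fewest bad edges. We claim:

> If a lifted triangle has exactly two values, then each adjacent triangle has the same two values.

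Let the triangle be $ABC$, with $\beta(A)=\beta(B)=x$ and $\beta(C)=y\ne x$.

Let $ABD$ be its neighbour across $AB$. Since $AB$ is the only bad side of $ABC$, it is not glued in $S$ to another side of $ABC$. So $ABC$ and $ABD$ project to different triangles, and we may replace the diagonal $AB$ of their union by $CD$. By minimality $CD$ is bad. Thus $\beta(D)=y$, as claimed.

By symmetry it remains to treat the neighbour $ACE$ across $AC$. Suppose $\beta(E)\notin\{x,y\}$. Then $ACE$ has three values, so its projection differs from those of $ABC$ and $ABD$. The three triangles therefore form a pentagon $ADBCE$ whose interior embeds in $S$. Replace its diagonals $AB$ and $AC$ by $EB$ and $ED$. This removes a bad edge and creates none, contradicting minimality. The claim follows.

Any two lifted triangles are joined by a chain of adjacent ones. Since $\beta$ has at least three values, the claim shows that no triangle has exactly two. A neighbour of a triangle with one value has at most two values, hence only that one. So a triangle with one value would force $\beta$ to be constant. ∎

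### 4.2. The developing map

Take this triangulation, and replace each edge by two parallel copies bounding a bigon. The surface is now divided into *cells*, namely triangles and bigons, and distinct triangles meet only at vertices. We regard each lifted cell, together with its vertices, as a closed disc. The group $\Pi$ permutes the lifted cells freely. We define $f$ on one cell in each orbit, triangles first, and extend equivariantly.

**Triangles.** Let $A,B,C$ be the vertices in positive order. There is a unique closed round disc in $\mathbb{CP}^1$ whose oriented boundary passes through $\beta(A),\beta(B),\beta(C)$ in that order. Let $f$ be any orientation-preserving homeomorphism from the triangle onto this disc that agrees with $\beta$ at the vertices.

**Bigons.** Let $A,B$ be the vertices, and choose a Möbius coordinate $z$ in which $\beta(A)=0$ and $\beta(B)=\infty$. The map $f$ is already defined on the two sides, and takes each onto a ray from $0$ to $\infty$. Looking from $A$ to $B$, let the right side go to $\arg z=\varphi$ and the left side to $\arg z=\psi$. Choose these arguments so that $\psi>\varphi$.

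The corresponding branches of $\log f$ map the boundary of the bigon homeomorphically, preserving orientation, onto the boundary of the closed strip
$$\{\varphi\le\operatorname{Im}\zeta\le\psi\}\cup\{\pm\infty\}.$$
Extend this to a homeomorphism $\zeta$ from the bigon onto the strip, and put $f=e^\zeta$.

The triangles to the right and left of the bigon map onto the half-planes $\varphi-\pi\le\arg z\le\varphi$ and $\psi\le\arg z\le\psi+\pi$. So on the interior of the union of these three cells, $f$ is the exponential of a homeomorphism onto the strip $\varphi-\pi<\operatorname{Im}\zeta<\psi+\pi$.

These open sets cover $\tilde S$. Hence $f$ is an orientation-preserving, $\rho$-equivariant local homeomorphism. Pulling back the complex structure of $\mathbb{CP}^1$ gives a complex structure on $S$ for which $f$ is holomorphic.

### 4.3. The punctures

We must show that this complex structure extends over each puncture $p$, and that the Schwarzian has at most a double pole there.

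Fix a lift $v$ of $p$. Take topological polar coordinates near $p$ in which the edges are radial. They lift near $v$ to coordinates $(r,\theta)\in(0,\varepsilon)\times\mathbb R$, in which a peripheral element acts by $\gamma(r,\theta)=(r,\theta+1)$. Choose the Möbius coordinate so that $\beta(v)=\infty$ and
$$f\circ\gamma=af+b,\qquad\text{with } b=0\ \text{ or }\ a=1.$$

We work on $W=(0,\varepsilon)\times(-1,2)$, shrinking $\varepsilon$ when needed. Identities involving $\gamma$ are meant for $-1<\theta<1$. All estimates are for $r\to0$, uniformly in $\theta$.

**Step 1: a logarithm of $f$.** The set $W$ meets finitely many corners of cells. In each corner $f=z_0+e^\zeta$, where $z_0\in\mathbb C$ is the value at another vertex of the cell, $\zeta$ lies in a horizontal strip, and $\operatorname{Re}\zeta\to+\infty$. Call the width of the strip the *angle* of the corner. It is $\pi$ for a triangle and $\psi-\varphi>0$ for a bigon.

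Thus $f$ has a holomorphic logarithm $\ell$ on $W$, and $\ell=\zeta+\text{const}+o(1)$ in each corner. In particular
$$\operatorname{Re}\ell\to+\infty,\qquad\operatorname{Im}\ell=O(1).\tag{4.1}$$
Since $(f\circ\gamma)/f=a(1+b/f)$, there is a constant $\lambda$ with $e^\lambda=a$ and
$$\ell\circ\gamma=\ell+\lambda+\operatorname{Log}(1+b/f).\tag{4.2}$$

The function $\operatorname{Im}\ell$ has a limit along each edge. From one edge to the next this limit changes by the angle of the corner between them. The change is always in the same direction, because $f$ preserves orientation. So $|\operatorname{Im}\lambda|$ is the sum $\Theta$ of the angles at $p$, and $\Theta>0$.

**Step 2: removing the error term in (4.2).** Put $c=b/\lambda$. We claim that there is a holomorphic function $w=\ell+o(1)$ on $W$ with
$$f=e^w+cw,\qquad w\circ\gamma=w+\lambda.\tag{4.3}$$

If $b=0$, take $w=\ell$. Otherwise $e^\lambda=a=1$. With $w=\ell+u$, the first equation becomes
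$$e^u-1+c(\ell+u)e^{-\ell}=0.$$
By (4.1), the last term tends to $0$ uniformly for $|u|\le1$. By Rouché's theorem there is exactly one root with $|u|<1$. It is simple, so it depends holomorphically on the point of $W$, and it tends to $0$. This defines $w$.

By (4.2), the function $w\circ\gamma-\lambda$ is also $\ell+o(1)$. It solves the same equation, since
$$e^{w\circ\gamma-\lambda}+c(w\circ\gamma-\lambda)=f\circ\gamma-b=f.$$
Uniqueness of the root gives the second equation in (4.3).

**Step 3: the coordinate.** Let $\alpha=\pm\lambda/(2\pi i)$, with the sign chosen so that $\operatorname{Re}\alpha=\Theta/2\pi>0$. Put
$$t=e^{-w/\alpha}.$$
By (4.3), $t$ descends to a nowhere zero holomorphic function on a punctured neighbourhood of $p$, with winding number $\pm1$ around $p$. By (4.1), $t\to0$ at $p$. Set $t(p)=0$.

Fix a small $r_0$, and let $\delta>0$ be the minimum of $|t|$ on the circle $r=r_0$. If $0<|\tau|<\delta$, then $t-\tau$ has winding number $\pm1$ on that circle, and winding number $0$ on all sufficiently small circles. By the argument principle, $t$ takes the value $\tau$ exactly once in $r<r_0$. So $t$ maps the open neighbourhood $\{r<r_0,\ |t|<\delta\}$ of $p$ bijectively, hence homeomorphically, onto a disc. This chart extends the complex structure over $p$.

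In this chart (4.3) reads
$$f=t^{-\alpha}-c\alpha\log t,\tag{4.4}$$
where $\alpha$ is a positive integer if $c\ne0$. Therefore
$$f'=-\alpha\,t^{-\alpha-1}(1+ct^{\alpha})=t^{-\alpha-1}\cdot(\text{unit}).$$
So $f''/f'$ has a simple pole, and the Schwarzian has a pole of order at most two. Hence $\rho$ is realizable, and the Theorem is proved. ∎

## 5. Consequences

Formula (4.4) also gives the three corollaries stated in the introduction of [FG].

**Infinite fibres.** In §4.2 we may add any positive multiple of $2\pi$ to $\psi$. This makes $\operatorname{Re}\alpha$ arbitrarily large at the ends of that bigon. The coefficient $(1-\alpha^2)/2$ of $t^{-2}$ in the Schwarzian is an invariant of the structure. So every realizable $\rho$ is the monodromy of infinitely many structures.

**Spherical cone metrics.** Suppose $\rho(\Pi)\subset\mathrm{PSU}(2)$ and (3) holds. The normalization in §4.3 can then be made by a rotation, and it gives $b=0$ and $|a|=1$. So $\alpha$ is real, $f=t^{-\alpha}$, and the round metric pulls back to a metric with cone angle $2\pi\alpha$ at $p$. Conversely, the developing map of a spherical metric with cone points only at the punctures realizes its holonomy. So (3) characterizes these holonomies.

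**Branched structures.** Given any $\rho$, add two punctures with trivial monodromy. Then (3) holds. At the new punctures, (4.4) reads $f=t^{-\alpha}$ with $\alpha$ a positive integer. So every $\rho$ is the monodromy of a projective structure on $S$ with at most two branch points.

## References

Theorem and section numbers for [AB], [FG] and [GG] follow the arXiv versions.

[AB] D. G. L. Allegretti and T. Bridgeland, *The monodromy of meromorphic projective structures*, Trans. Amer. Math. Soc. 373 (2020), 6321–6367. arXiv:1802.02505.

[FG] G. Faraco and S. Gupta, *Monodromy of Schwarzian equations with regular singularities*, Geom. Topol. 29 (2025), 549–617. arXiv:2109.04044.

[FoG] V. Fock and A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. Inst. Hautes Études Sci. 103 (2006), 1–211.

[GG] S. Ghosh and S. Gupta, *Meromorphic projective structures: signed spaces, grafting and monodromy*, Algebr. Geom. Topol. 25 (2025), 4787–4826. arXiv:2311.14299.

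[GKM] D. Gallo, M. Kapovich and A. Marden, *The monodromy groups of Schwarzian equations on closed Riemann surfaces*, Ann. of Math. 151 (2000), 625–704.

[Gu] S. Gupta, *Monodromy groups of $\mathbb{CP}^1$-structures on punctured surfaces*, J. Topol. 14 (2021). arXiv:1909.10771.

[In] E. L. Ince, *Ordinary Differential Equations*, Dover, 1956.

[LF] T. Le Fils, *Holonomy of complex projective structures on surfaces with prescribed branch data*, J. Topol. 16 (2023). arXiv:2103.11451.
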